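# Attention Overload without a Common Preference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Cheung, Ma, and Masatlioglu show that a preference $\succ$ shared by the whole population rationalizes choice under attention overload if and only if $\succ$-Regularity holds. We extend this theorem to every distribution of preferences, on any collection of menus, with no list, outside option, or independence assumption. When no violation of classical regularity exceeds $1/2$, we obtain sharp closed-form bounds on preference shares. In particular, the largest share of the population that can hold $\succ$ is one minus the largest violation of $\succ$-Regularity. The constant $1/2$ is optimal: every choice rule in this range has a representation, whereas deciding whether one exists is NP-complete once violations of $1/2+\varepsilon$ are admitted. If attention must be independent of preferences, the problem is NP-hard even when all menus are observed. For a common preference, we give a preference-free axiom, compute revealed preference in polynomial time, and describe all possible identified sets.

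## 1 Introduction

This paper asks what choices reveal about a population whose members differ both in what they like and in what they notice. The only restriction on attention is *attention overload*, introduced by Cattaneo, Cheung, Ma, and Masatlioglu (2026, henceforth CCMM): an alternative is weakly less likely to be considered in a larger menu.

The main theorem of CCMM takes a candidate ordering $\succ$, assumed common to everyone, and shows that it explains the data exactly when an observable condition, $\succ$-Regularity, holds. They search over candidates by mixed-integer programming. They also write down a general model with heterogeneous preferences, but characterize it only after adding an observed list, an outside option, and a recursive stopping rule. Their sensitivity analysis relaxes the stopping rule and the independence between preferences and attention, while keeping the list and the outside option.

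Our first contribution removes the candidate ordering from their theorem. We define a *violation index* $v(a,A)$, which is a lower bound on the share of the population for whom $a$ is not best in $A$. A common preference exists if and only if every nonempty set contains an alternative with index zero. A polynomial-time elimination procedure then gives revealed preference and sharp attention bounds (Theorem 1 and Corollary 1).

Our second and main contribution removes the common preference. Theorem 2 characterizes the compatible preference distributions, assuming only attention overload and stability of the distribution across menus. Theorem 3 gives the exact identified sets of ranking shares, pairwise shares, and first-rank shares whenever violations of classical regularity are at most $1/2$. It shows that the size of a violation of $\succ$-Regularity is exactly the smallest fraction of the population that must disagree with $\succ$. Each of these two theorems contains the CCMM characterization as a special case.

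Our third contribution shows where explicit results must stop. Unless $\mathrm P=\mathrm{NP}$, no efficiently checkable condition characterizes the model beyond the threshold $1/2$ (Theorem 4). For the general heterogeneous model of CCMM, in which attention is independent of preferences, no such condition exists even with complete menu data (Theorem 5).

Several of the tools are borrowed. The elimination procedure is an instance of the enumeration method of de Clippel and Rozen (2021), and our preference-free axiom is a stochastic version of the deterministic axiom of Lleras, Masatlioglu, Nakajima, and Ozbay (2017). Kashaev and Aguiar (2022) combine a stable preference distribution with dependent attention, under a different restriction on attention. The duality step in Theorem 2 follows Strassen (1965) and McFadden and Richter (1990). Testing random utility on incomplete data is known to be NP-hard through the linear ordering problem (see Chang, Saito, and Zhu, 2026), and Alon (2002) shows that pairwise shares close to $1/2$ need not be attainable. Theorem 4 requires hardness arbitrarily close to $1/2$, which we obtain from a random-walk construction.

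Section 2 sets up the model and treats a common preference. Section 3 treats heterogeneous preferences, and Section 4 concludes. Proofs not given in the text are in the Appendix.

## 2 Choice under Attention Overload

Let $X$ be a finite set with $|X|\ge3$, and let $\mathcal D$ be any nonempty collection of nonempty menus. A choice rule $\pi$ assigns to each $S\in\mathcal D$ a distribution $\pi(\cdot|S)$ on $S$. We write $\pi(B|S)=\sum_{b\in B\cap S}\pi(b|S)$.

Let $\mathcal P$ be the set of strict orderings of $X$. For ${\succ}\in\mathcal P$, the weak upper and lower contour sets of $a$ are $U_\succ(a)$ and $L_\succ(a)$, and $\succ^r$ is the reverse ordering. For a distribution $\tau$ on $\mathcal P$, let $f_\tau(a|A)$ be the probability that $a$ is best in $A$.

**Definition 1 (Representation).** A *representation* of $\pi$ with preference distribution $\tau$ specifies, for each $S\in\mathcal D$, a joint distribution of an ordering $\succ$ and a nonempty consideration set $C\subseteq S$ such that:

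1. $\succ$ has distribution $\tau$;
2. the $\succ$-best element of $C$ has distribution $\pi(\cdot|S)$;
3. the attention frequency $\phi(a|S)=\mathbb P(a\in C)$ satisfies *attention overload*: $\phi(a|S)\le\phi(a|T)$ whenever $T,S\in\mathcal D$ and $a\in T\subseteq S$.

The representation is *independent* if $\succ$ and $C$ are independent in every menu.

Let $\mathcal T_\pi$ be the set of distributions $\tau$ that appear in some representation. It is convex, because representations can be mixed. Let $\mathcal P_\pi$ be the set of orderings whose point mass $\delta_\succ$ belongs to $\mathcal T_\pi$. Theorem 1 of CCMM states that ${\succ}\in\mathcal P_\pi$ if and only if *$\succ$-Regularity* holds:
$$
\pi(a|S)\le\pi(U_\succ(a)|T)\qquad\text{for all }T,S\in\mathcal D\text{ with }a\in T\subseteq S.
$$

### 2.1 Behavioral Implications and Revealed Preferences

**Definition 2 (Violation Index).** For $a\in A\subseteq X$, let $v(a,A)$ be the largest of zero and the numbers
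$$
\pi(a|S)+\pi(A\setminus\{a\}|T)-1,\qquad T,S\in\mathcal D,\quad a\in T\subseteq S.
$$
Put $v(\succ)=\max_a v(a,L_\succ(a))$ and $\bar v=\max_a v(a,X)$.

Thus $v(\succ)$ is the largest violation of $\succ$-Regularity, and $\bar v$ is the largest violation $\pi(a|S)-\pi(a|T)$ of classical regularity. The index increases with $A$, so $v(\succ)\le\bar v\le1$.

To interpret the index, take any representation and consider three events in the menu $T$: $a$ is considered, the choice lies in $A\setminus\{a\}$, and $a$ is best in $A$. They cannot all occur, so their probabilities sum to at most two. The first has probability $\phi(a|T)\ge\phi(a|S)\ge\pi(a|S)$. Hence every $\tau\in\mathcal T_\pi$ satisfies
$$
f_\tau(a|A)\le1-v(a,A)\qquad\text{for all }a\in A\subseteq X.\tag{1}
$$
Under a common preference, the best element of $A$ must therefore have index zero. This proves the necessity of the following axiom.

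**Axiom 1 (Removable Alternative).** Every nonempty $A\subseteq X$ contains an $a$ with $v(a,A)=0$.

An *elimination* starts from $A=X$ and repeatedly removes from the current set $A$ some $a$ with $v(a,A)=0$.

**Theorem 1 (Preference-Free Characterization).** The set $\mathcal P_\pi$ is nonempty if and only if Axiom 1 holds. In that case:

1. Every elimination can be continued until no alternative remains. The resulting orders of removal, read from best to worst, are exactly the members of $\mathcal P_\pi$.
2. Fix $a$, and eliminate alternatives other than $a$ for as long as possible. The remaining set $L^*(a)$ is contained in $L_\succ(a)$ for every ${\succ}\in\mathcal P_\pi$, with equality for some such $\succ$.

By part 2, $a$ is revealed preferred to $b\ne a$ exactly when $b\in L^*(a)$. An elimination needs at most $|X|^2$ evaluations of $v$. One elimination tests the model and $|X|$ more give the entire revealed preference relation, so integer programming is unnecessary.

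We can also say exactly what form the identified set can take.

**Proposition 1 (Possible Identified Sets).** A nonempty set $\mathcal Q\subseteq\mathcal P$ equals $\mathcal P_\pi$ for some choice rule $\pi$ if and only if it is defined by a collection of statements "$a$ is not best in $A$" with $a\in A\subsetneq X$. The rule $\pi$ can be taken to be defined on all menus.

Sets of orderings defined by such statements are known in combinatorics as the basic words of antimatroids (Korte, Lovász, and Schrader, 1991).

### 2.2 Revealed Attention

For $a\in T\in\mathcal D$, define
$$
q(a|T)=\max\{\pi(a|S):S\in\mathcal D,\ S\supseteq T\}.
$$
This is the lower bound on attention found by CCMM. A *coupling* for $(\tau,T)$ is a joint distribution of an ordering $\succ$ and a choice $y$ with marginals $\tau$ and $\pi(\cdot|T)$. The next lemma adapts their construction of an attention rule to random preferences.

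**Lemma 1 (Attainable Attention).** Let $\phi$ satisfy attention overload. The pair $(\tau,\phi)$ belongs to a representation of $\pi$ if and only if every $T\in\mathcal D$ has a coupling with
$$
\pi(a|T)\le\phi(a|T)\le\mathbb P(y\succeq a)\qquad\text{for all }a\in T.
$$
In particular, $\tau\in\mathcal T_\pi$ if and only if every $T\in\mathcal D$ has a coupling with
$$
\mathbb P(y\succeq a)\ge q(a|T)\qquad\text{for all }a\in T.\tag{2}
$$

*Proof.* A chosen alternative is considered, and a considered alternative is weakly worse than the choice. This gives necessity. Conversely, draw $(\succ,y)$ from the coupling and put $y$ in $C$. Add each $a\in T$ with $y\succ a$ with probability $[\phi(a|T)-\pi(a|T)]/\mathbb P(y\succ a)$, reading $0/0$ as zero. Then $y$ is best in $C$, and $\mathbb P(a\in C)=\phi(a|T)$. For the last claim, every representation has $\phi\ge q$, while $q$ itself satisfies attention overload and $q\ge\pi$. ∎

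**Corollary 1 (Revealed Attention).** Under Axiom 1, the values of $\phi(a|S)$ attained by representations with a common preference form the interval
$$
\Big[\,q(a|S),\ \ 1-\max_{T\in\mathcal D:\,a\in T\subseteq S}\pi\big(L^*(a)\setminus\{a\}\,|\,T\big)\Big].
$$

Indeed, for fixed ${\succ}\in\mathcal P_\pi$, Lemma 1 recovers the sharp bounds $q(a|S)$ and $\min_T\pi(U_\succ(a)|T)$ of CCMM. By Theorem 1, one compatible ordering makes $U_\succ(a)$ as large as possible.

**Example 1.** CCMM use the following data to show that their homogeneous model can be rejected.

| $\pi(\cdot\vert S)$ | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|
| $\{a,b,c,d\}$ | 1/2 | 1/2 | 0 | 0 |
| $\{a,b,c\}$ | 0 | 2/3 | 1/3 | – |
| $\{a,b\}$ | 1/2 | 1/2 | – | – |

Here $v(a,\{a,b\})=v(b,\{a,b\})=1/6$, so Axiom 1 fails at $\{a,b\}$. The next section determines how much heterogeneity these data require. ▲

## 3 Heterogeneous Preferences

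### 3.1 Behavioral Characterization

With a common preference each menu has only one coupling, and (2) is $\succ$-Regularity. With several preference types, the observed choices can be assigned to types in many ways. An assignment that leaves room for attention to one alternative may leave too little for another. The characterization must therefore weigh alternatives against each other.

A *weighting* of $T$ is a pair $(w,u)\in\mathbb R_+^T\times\mathbb R^T$. Its observed score, and the best score available to type $\succ$, are
$$
G_T(w,u)=\sum_{a\in T}\big[w(a)q(a|T)+u(a)\pi(a|T)\big],
$$
$$
H_T(w,u;\succ)=\max_{y\in T}\Big[u(y)+\sum_{a\in T:\,y\succeq a}w(a)\Big].
$$

**Axiom 2 ($\tau$-Regularity).** For every $T\in\mathcal D$ and every weighting of $T$, $G_T(w,u)\le\mathbb E_\tau H_T(w,u;\succ)$.

For necessity, multiply (2) by $w(a)$, sum over $a$, and add $\mathbb E\,u(y)$ to both sides. For $\tau=\delta_\succ$, the axiom is equivalent to $\succ$-Regularity. One direction is the computation just made. For the other, let $w$ be the indicator of $a$ and let $u$ be the indicator of the alternatives worse than $a$.

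**Theorem 2 (Characterization).** Let $\mathcal D$ be arbitrary.

1. $\tau\in\mathcal T_\pi$ if and only if $\pi$ satisfies $\tau$-Regularity.
2. $\mathcal T_\pi\neq\emptyset$ if and only if every family of weightings $(w_T,u_T)_{T\in\mathcal D}$ satisfies
$$
\sum_{T\in\mathcal D}G_T(w_T,u_T)\le\max_{\succ\in\mathcal P}\sum_{T\in\mathcal D}H_T(w_T,u_T;\succ).
$$
3. Suppose that each observed menu with an observed proper superset has at most three alternatives, as is the case when $|X|\le4$. Then $\tau\in\mathcal T_\pi$ if and only if (1) holds.

Part 3 fails with five alternatives. In that case no condition on the full-attention rule $f_\tau$ can characterize compatibility. This differs from the benchmark list model of CCMM, in which $\tau$ matters only through $f_\tau$.

**Example 2.** Let $X=\{a,b,c,d,e\}$, $T=\{a,b,c,d\}$, and $\mathcal D=\{T,X\}$, with
$$
\pi(a|T)=\pi(b|X)=1/3,\qquad\pi(c|T)=\pi(d|X)=2/3.
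$$
Write orderings from best to worst, with $e$ last. Let $\tau_1$ be uniform on $abdc$, $bacd$, $dbac$, and let $\tau_2$ be uniform on $abcd$, $badc$, $dbac$. These distributions add a common third type to the example of Fishburn (1998), and $f_{\tau_1}=f_{\tau_2}$.

Under $\tau_1$, condition (2) holds if the first type chooses $a$ from $T$ and the others choose $c$. Under $\tau_2$, the requirement $\mathbb P(y\succeq b)\ge1/3$ forces the first type to choose $a$. The others must then choose $c$, so $\mathbb P(y\succeq d)=1/3<q(d|T)$. Thus $\tau_1\in\mathcal T_\pi$ and $\tau_2\notin\mathcal T_\pi$. ▲

### 3.2 Identification of Preference Shares

Although (1) does not describe the whole set $\mathcal T_\pi$, it can give the exact range of individual preference shares. It implies
$$
\tau(\succ)\le\min_a f_\tau\big(a|L_\succ(a)\big)\le1-v(\succ)\qquad\text{for all }\tau\in\mathcal T_\pi.\tag{3}
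$$
The next theorem gives conditions under which the bounds (1) and (3) are attained.

**Theorem 3 (Revealed Preference Shares).**

1. If $v(\succ)+v(\succ^r)\le1$, then $\mathcal T_\pi\ne\emptyset$ and
$$
\max_{\tau\in\mathcal T_\pi}\tau(\succ)=1-v(\succ).
$$
2. If $\bar v\le1/2$, then $\mathcal T_\pi\neq\emptyset$. As $\tau$ ranges over $\mathcal T_\pi$, each of the following shares ranges over exactly the stated interval:
$$
\begin{aligned}
\tau(\succ)&\in\big[0,\ 1-v(\succ)\big]&&\text{for }{\succ}\in\mathcal P,\\
\tau(a\succ b)&\in\big[v(b,\{a,b\}),\ 1-v(a,\{a,b\})\big]&&\text{for }a\ne b,\\
f_\tau(a|A)&\in\big[0,\ 1-v(a,A)\big]&&\text{for }a\in A,\ |A|\ge3.
\end{aligned}
$$

The hypothesis of part 1 is automatic when $v(\succ)=0$. That case, together with (3), is Theorem 1 of CCMM. The hypothesis of part 2 says that enlarging a menu never raises a choice share by more than fifty percentage points. Neither $\{a,b\}$ nor $A$ needs to be an observed menu.

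**Example 1 (continued).** These data have $\bar v=1/2$. The share preferring $a$ to $b$ has identified set $[1/6,5/6]$. The share ranking $a$ first in $X$ has identified set $[0,1/2]$. The ordering $b\succ a\succ c\succ d$ has $v(\succ)=1/6$, so up to five sixths of the population can hold it. ▲

### 3.3 Limits to Characterization

One would like to drop the restriction $\bar v\le1/2$, or to replace part 2 of Theorem 2 by a test as simple as Axiom 1. Neither can be done efficiently unless $\mathrm P=\mathrm{NP}$. In this subsection, the input is the table of observed menus and their rational choice probabilities.

**Theorem 4 (Sharp Threshold).** For every fixed $\varepsilon>0$, deciding whether $\mathcal T_\pi\neq\emptyset$ is NP-complete among choice rules with $\bar v\le1/2+\varepsilon$.

The difficulty in the proof is that such data impose, pair by pair, only slight majorities. We combine many slight majorities so that they restrict every ordering in the support of $\tau$.

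The general heterogeneous model displayed at the start of Section 3 of CCMM is what we call an independent representation. After adding their list structure, they characterize it on complete data by a monotonicity condition and Block–Marschak inequalities (their Theorem 4). Checking these takes polynomially many arithmetic operations in the size of the table. Without the added structure, complete data do not remove the difficulty.

**Theorem 5 (Independent Attention).** Deciding whether $\pi$ has an independent representation is NP-hard even when $\mathcal D=2^X\setminus\{\emptyset\}$ and the input lists the choice probabilities of every menu.

## 4 Conclusion

Attention overload has an exact characterization for arbitrary preference distributions. A single index decides whether a common preference suffices and, when regularity violations are at most $1/2$, gives sharp bounds on preference shares. Beyond that threshold, even the existence of a representation is NP-complete to decide.

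Two questions remain. The constructions behind Theorem 3 let attention depend on preferences, so under independence its bounds remain valid but we do not claim that they are sharp. Theorem 4 uses incomplete menu data. With complete data, (2) is a linear program of quasi-polynomial size, and we do not know whether a polynomial-time test exists.

## Appendix: Proofs

### A.1 Proof of Theorem 1

By Theorem 1 of CCMM, ${\succ}\in\mathcal P_\pi$ if and only if $v(a,L_\succ(a))=0$ for all $a$. This says that removing the alternatives from best to worst is an elimination. Under Axiom 1, no elimination is blocked at a nonempty set. Sufficiency and part 1 follow, and necessity was shown in the text.

For part 2, let $A$ be the remaining set and take ${\succ}\in\mathcal P_\pi$. By (1), the $\succ$-best element of $A$ is removable, so it must be $a$. Hence $A\subseteq L_\succ(a)$. Removing $a$ next and completing the elimination gives a member of $\mathcal P_\pi$ in which the lower contour set of $a$ is $A$. In particular, $A$ does not depend on the order of removal. ∎

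### A.2 Proof of Proposition 1

An ordering satisfies $\succ$-Regularity exactly when $a$ is not best in $A$ for all $a\in A\subseteq T\subseteq S$ with $T,S\in\mathcal D$ and $\pi(a|S)+\pi(A\setminus\{a\}|T)>1$. This inequality requires $T\ne S$, so $A\ne X$. This proves necessity.

For sufficiency, call a pair $(a,A)$ with $a\in A$ *forbidden* if no ordering in $\mathcal Q$ makes $a$ best in $A$. Call it *minimal* if, in addition, no $(a,A')$ with $A'\subsetneq A$ is forbidden.

Suppose that $(a,A)$ is minimal, $(b,B)$ is forbidden, and $B\subseteq A$. We claim that $(b,B)=(a,A)$. If $b=a$, this is minimality. If $b\neq a$, some ordering in $\mathcal Q$ makes $a$ best in $A\setminus\{b\}$. That ordering must make $b$ best in $A$, hence in $B$, a contradiction.

For each minimal $(a,A)$ with $A\ne X$, let $\pi(\cdot|A)$ be uniform on $A\setminus\{a\}$. On every other menu let $\pi$ be uniform. The claim makes this well defined.

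If $T\subsetneq S$, every share in $S$ is at most $1/|T|$, and every positive share in $T$ is at least $1/|T|$. So $\succ$-Regularity can fail only at a minimal pair $(a,T)$ with $T\neq X$. For such a pair, the claim gives $\pi(a|S)=1/|S|>0$ for every proper superset $S$. The corresponding inequalities therefore hold exactly when $a$ is not best in $T$. These statements hold throughout $\mathcal Q$ and imply each statement defining $\mathcal Q$. Hence $\mathcal P_\pi=\mathcal Q$. ∎

### A.3 Proof of Theorem 2

**Part 1.** Let $K_T(\tau)$ be the set of pairs $(x,p)\in\mathbb R^T\times\mathbb R^T$ for which some joint distribution of $(\succ,y)$ has marginals $\tau$ and $p$ and satisfies $x(a)\le\mathbb P(y\succeq a)$ for all $a\in T$. This set is a polyhedron.

Its support function at $(w,u)$ is infinite unless $w\ge0$. For $w\ge0$ it equals $\mathbb E_\tau H_T(w,u;\succ)$, because $y$ can be optimized separately for each ordering. A closed convex set is the intersection of the half-spaces given by its support function. Thus Axiom 2 says that $(q(\cdot|T),\pi(\cdot|T))\in K_T(\tau)$ for every $T$, which is (2).

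**Part 2.** Apply the same argument to the polyhedron of families $(x_T,p_T)_{T\in\mathcal D}$ such that $(x_T,p_T)\in K_T(\tau)$ for all $T$ and one common $\tau$. For nonnegative $w_T$, its support function is $\max_\tau\sum_T\mathbb E_\tau H_T=\max_\succ\sum_TH_T$.

**Part 3.** Assume (1). If $T$ has no observed proper superset, then $q(\cdot|T)=\pi(\cdot|T)$ and any coupling satisfies (2). So let $|T|\le3$.

First fix $a\in T$. Match choices to orderings along the pairs with $y\succeq a$, and complete the partial matching arbitrarily to a coupling. By the max-flow min-cut theorem, the largest attainable value of $\mathbb P(y\succeq a)$ is
$$
\min_{B\subseteq T}\Big[1-\pi(B|T)+\tau\big(b\succeq a\text{ for some }b\in B\big)\Big].
$$
If $a\in B$, the bracket is at least one. Otherwise it equals $2-\pi(B|T)-f_\tau(a|B\cup\{a\})$, which is at least $q(a|T)$ by (1). It remains to find one coupling that attains all these maxima.

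Let $\lambda$ be a coupling that maximizes $\sum_{a\in T}\mathbb P(y\succeq a)$, and suppose that a coupling $\lambda'$ does strictly better for some $a$. By flow decomposition, $\lambda'-\lambda$ is a positive combination of simple cycles, each of which can be added to $\lambda$ in a small amount. One of these cycles raises $\mathbb P(y\succeq a)$. It moves equal masses of $k$ preference types cyclically among $k$ distinct choices, where $k\in\{2,3\}$.

Moving one unit of type $\succ$ from choice $b$ to choice $c$ changes the vector $(\mathbf 1\{y\succeq x\})_{x\in T}$ by
$$
\mathbf 1\{c\succ b\}\,(1,\dots,1)-\mathbf e_b-\beta\,\mathbf e_d,
\qquad
\beta=\mathbf 1\{c\succ b\}+\mathbf 1\{b\succ d\}-\mathbf 1\{c\succ d\}.
$$
Here $\mathbf e_x$ is a unit vector and $d$ is the third alternative; the last term is absent if $|T|=2$. Transitivity gives $\beta\in\{0,1\}$.

Sum the subtracted vectors around the cycle. If $k=3$, every entry of the sum lies in $\{1,2\}$. If $k=2$, two entries equal $1$ and the third, if any, lies in $\{0,1,2\}$. In both cases the total change is an integer vector whose entries differ by at most one. One entry is positive, so none is negative. The cycle therefore raises the objective, contradicting the choice of $\lambda$. Hence $\lambda$ satisfies (2). ∎

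### A.4 Proof of Theorem 3

The proof rests on a coupling for two opposite types.

**Lemma 2 (Opposite Types).** Let $\sigma$ be an ordering of a finite set, $p$ a distribution on that set, and $\theta\in[0,1]$. There is a coupling of $(1-\theta)\delta_\sigma+\theta\delta_{\sigma^r}$ with $p$ such that, for every $x$,
$$
\mathbb P(y\succeq x)=\min\big\{1,\ p(U_\sigma(x))+\theta,\ p(L_\sigma(x))+1-\theta\big\}.
$$
For $\theta=1/2$, this is at least $\min\{1,p(x)+1/2\}$.

*Proof.* Divide $[0,1)$ into consecutive intervals of lengths $p(x)$, from the $\sigma$-best alternative to the $\sigma$-worst. Draw $\xi$ uniformly, and let $y$ be the alternative whose interval contains $\xi$. Let the preference be $\sigma$ if $\xi<1-\theta$ and $\sigma^r$ otherwise. If $x$ has the interval $[s,t)$, then
$$
\mathbb P(y\succeq x)=\min\{s,1-\theta\}+(t-s)+\min\{1-t,\theta\}=\min\{1,\ t+\theta,\ 2-s-\theta\}.
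$$
Finally, $t=p(U_\sigma(x))$ and $1-s=p(L_\sigma(x))$. ∎

**Part 1.** Put $\theta=v(\succ)$, so that $v(\succ^r)\le1-\theta$. By Definition 2,
$$
q(a|T)\le\min\big\{1,\ \pi(U_\succ(a)|T)+\theta,\ \pi(L_\succ(a)|T)+1-\theta\big\}.
$$
Lemmas 1 and 2 show that $(1-\theta)\delta_\succ+\theta\delta_{\succ^r}\in\mathcal T_\pi$. This distribution attains the bound (3).

**Part 2.** The hypothesis gives
$$
q(x|T)\le\min\{1,\pi(x|T)+1/2\}\qquad\text{for all }x\in T\in\mathcal D.\tag{4}
$$
By Lemmas 1 and 2, the equal mixture of any ordering $\sigma$ and its reverse belongs to $\mathcal T_\pi$. Taking $\sigma\notin\{\succ,\succ^r\}$ gives $\tau(\succ)=0$. If $|A|\ge3$, taking $\sigma$ with $a$ between two other members of $A$ gives $f_\tau(a|A)=0$. Part 1 applies to every ordering, so the upper bound on $\tau(\succ)$ is attained.

Since $\mathcal T_\pi$ is convex and $\tau(a\succ b)=1-\tau(b\succ a)$, it remains to attain (1) for a given $a\in A$ with $|A|\ge2$.

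Put $\theta=v(a,A)\le1/2$, $B=A\setminus\{a\}$, and $R=X\setminus A$. Draw $\xi$ uniformly from $[0,1)$, and rank the three blocks by
$$
\begin{cases}
B\succ a\succ R&\text{if }\xi<\theta,\\
a\succ B\succ R&\text{if }\theta\le\xi<1/2,\\
R\succ a\succ B&\text{if }\xi\ge1/2.
\end{cases}
$$
Within each of $B$ and $R$, use a fixed ordering or its reverse with equal probability, independently of $\xi$ and of the other block. This defines a distribution $\tau$ with $f_\tau(a|A)=1-\theta$.

Fix $T\in\mathcal D$, and regard $p=\pi(\cdot|T)$ as a distribution on $X$. Let the choice lie in $B$ if $\xi<p(B)$, lie in $R$ if $\xi\ge1-p(R)$, and equal $a$ otherwise. When the chosen block is $F\in\{B,R\}$, draw the choice and the ordering within $F$ jointly by Lemma 2, with equal weights and the distribution $p(\cdot)/p(F)$. Conditional on $\xi$, the orderings within blocks keep their prescribed distribution. We therefore have a coupling for $(\tau,T)$.

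The chosen block ranks above $R$ when $\xi<\min\{1/2,1-p(R)\}$. It ranks above $B$ when $\xi\ge\max\{1/2,p(B)\}$. Hence, for $x\in F\in\{B,R\}$,
$$
\mathbb P(y\succeq x)\ge\min\{\tfrac12,1-p(F)\}+\min\{p(F),\,p(x)+\tfrac12p(F)\}\ge\min\{1,\,p(x)+\tfrac12\}.
$$
For $a$ itself,
$$
\mathbb P(y\succeq a)=p(a)+\min\{\theta,p(B)\}+\min\{\tfrac12,p(R)\}\ge\min\{1,\ 1-p(B)+\theta,\ p(a)+\tfrac12\}.
$$
If $a\in T$, the definition of $\theta$ gives $q(a|T)\le1-p(B)+\theta$. Together with (4), these inequalities prove (2). Thus $\tau\in\mathcal T_\pi$. ∎

### A.5 Proof of Theorem 4

**Membership in NP.** To an ordering $\succ$ and a selection of choices $(y_T)_{T\in\mathcal D}$, associate the vector $(\mathbf 1\{y_T\succeq a\},\mathbf 1\{y_T=a\})_{a\in T\in\mathcal D}$. By Lemma 1, $\mathcal T_\pi\neq\emptyset$ exactly when some convex combination of these vectors has first components at least $q$ and second components equal to $\pi$. By Carathéodory's theorem, $2\sum_T|T|+1$ vectors suffice. Given these vectors, the weights can be found by linear programming.

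For hardness we use Betweenness, which is NP-complete (Opatrny, 1979). It asks whether a finite set has an ordering that satisfies given constraints "$b$ lies between $a$ and $c$," where $a,b,c$ are distinct. Such a constraint holds exactly when neither $a$ nor $c$ lies between the other two. It therefore suffices to encode constraints of the form
$$
r\text{ does not lie between }s\text{ and }s'.\tag{5}
$$

**Step 1: Choice data can prescribe pairwise shares.** To impose $\tau(b\succ a)\ge\theta$, where $0<\theta\le1$, add two new alternatives $t,t'$ and the menus $T=\{a,b,t\}$ and $S=T\cup\{t'\}$. Set
$$
\pi(b|T)=\theta,\qquad\pi(a|T)=1-\theta,\qquad\pi(a|S)=1.
$$
Use different new alternatives for each requirement, so that no other menus are nested. Then $\bar v$ is the largest $\theta$ used. By (1), every $\tau\in\mathcal T_\pi$ meets all the requirements.

Conversely, suppose that $\tau$ meets them, and rank the new alternatives last. Let everyone consider $\{a\}$ in $S$. In $T$, let the consideration set be $\{a,b\}$ with probability $\theta/\tau(b\succ a)$ and $\{a\}$ otherwise, independently of preferences. This is a representation.

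Two opposite requirements prescribe a share exactly. It thus suffices to encode (5) by prescribing pairwise shares within $\varepsilon$ of $1/2$.

**Step 2: A family of shares close to $1/2$.** Fix an integer $m>\max\{4,\varepsilon^{-2}\}$. Take a set $M$ of $2m$ alternatives, called *markers*, and one further alternative $z_H$ for every $H\subset M$ with $|H|=m$. The *slot* of $z_H$ in an ordering is the number of markers above it.

Given an ordering of $M$, let $W_H(k)$ be the number of members of $H$ minus the number of nonmembers among the best $k$ markers. This is a walk with steps $\pm1$ and $W_H(0)=W_H(2m)=0$. Let $K_H$ be its first maximizer.

In the *reference distribution*, the markers are ordered uniformly at random and each $z_H$ is placed in slot $K_H$. Let $\theta_1$ be the probability that a given marker in $H$ is above $z_H$, and let $\theta_0$ be the corresponding probability for a marker outside $H$. We claim that
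$$
\theta_1=\tfrac12,\qquad0\le\theta_1-\theta_0\le m^{-1/2}.\tag{6}
$$

Delete a given marker $h\in H$. What remains is a walk $W'$ with $2m-1$ steps, ending at $-1$. The marker $h$ was inserted after $j$ steps, where $j$ is uniform on $\{0,\dots,2m-1\}$ and independent of $W'$. It lies above $z_H$ exactly when
$$
1+\max_{k\ge j}W'(k)>\max_{k\le j}W'(k),
$$
that is, when $j$ is at most the last maximizer $J$ of $W'$.

Extend the steps of $W'$ periodically. Then $J$ is the unique position in $\{0,\dots,2m-2\}$ after which the walk stays strictly below its current value forever; this is the cycle lemma of Dvoretzky and Motzkin (1947). The distribution of the steps is invariant under rotation, so $J$ is uniform. Hence $\theta_1=\mathbb E(J+1)/(2m)=1/2$.

For the second claim, the reflection principle and the bound $\binom{2m}{m}\ge4^m/(2\sqrt m)$ give
$$
m(\theta_1-\theta_0)=\mathbb E\max_kW_H(k)=\sum_{i=1}^m\frac{\binom{2m}{m+i}}{\binom{2m}{m}}\le\frac{4^m}{2\binom{2m}{m}}\le\sqrt m.
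$$
This proves (6).

**Step 3: The reduction.** For each constraint (5), take a fresh copy of $M$ and of the alternatives $z_H$. Fix one set $H_0$, and identify $z_{H_0}$ with $s$ and $z_{M\setminus H_0}$ with $r$. Prescribe
$$
\tau(h\succ z_H)=\theta_1\quad(h\in H),\qquad\tau(h\succ z_H)=\theta_0\quad(h\in M\setminus H).
$$
Prescribe for $s'$ the same shares against these markers as for $s$. Since $m$ is fixed, the construction has polynomial size. By (6), all prescribed shares lie in $(0,1)$ and within $\varepsilon$ of $1/2$.

*Suppose that $\tau$ has these shares.* Fix one copy, and put $g_H(k)=W_H(k)-k/(4m)$. Its unique maximizer is $K_H$. Let $k_H$ be the slot of $z_H$.

The quantity $g_H(k_H)$ is a fixed linear combination of the indicators $\mathbf 1\{h\succ z_H\}$. Its expectation under $\tau$ therefore equals its expectation under the reference distribution. Moreover, $\sum_Hg_H(K_H)$ is the same for every ordering of $M$, because $H$ ranges over all $m$-element subsets. Consequently,
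$$
\mathbb E_\tau\sum_H\big[g_H(K_H)-g_H(k_H)\big]=0.
$$
Every term is nonnegative, so almost surely $k_H=K_H$ for all $H$. The same argument applies with $s'$ in place of $s$.

Thus $s$ and $s'$ occupy the same slot, a maximizer of $W_{H_0}$. The slot of $r$ maximizes $W_{M\setminus H_0}=-W_{H_0}$. It is a different slot, because the walk is not constant. Every ordering in the support of $\tau$ therefore satisfies all the constraints (5).

*Conversely, suppose that $\sigma$ satisfies the constraints.* Order the original alternatives by $\sigma$ or $\sigma^r$ with equal probability. For each constraint, $s$ and $s'$ are then both above $r$ with probability $1/2$, and both below it otherwise. Under a uniform ordering of $M$, the event $K_{H_0}<K_{M\setminus H_0}$ also has probability $1/2$, by symmetry.

If $s\succ r$, draw the ordering of that copy's markers uniformly conditional on this event. Otherwise draw it conditional on the complement. Place each $z_H$ in slot $K_H$, and place $s'$ in the slot of $s$, keeping the given order of $s$ and $s'$.

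Each copy now has an ordering that agrees with the ordering of the original alternatives on $\{r,s,s'\}$. Its other alternatives belong to no other copy, so all these orderings have a common extension. Unconditionally, the markers of each copy are uniformly ordered. The prescribed shares therefore hold. ∎

### A.6 Proof of Theorem 5

We reduce from positive one-in-three satisfiability, which is NP-complete (Schaefer, 1978; Garey and Johnson, 1979, problem LO4). Given three-element subsets of $\{1,\dots,N\}$, called clauses, it asks for a set $I$ that meets each clause exactly once. We use $O(\log N)$ alternatives, so the complete table has size polynomial in $N$.

**Step 1: Encoding the variables.** We need a set $Y$ of size $O(\log N)$ and subsets $Z_1,\dots,Z_N$ such that, writing $Z_J=\bigcap_{j\in J}Z_j$,
$$
Z_J\subseteq Z_l\iff l\in J\qquad\text{whenever }1\le|J|\le3.\tag{7}
$$
The complements of these sets form a superimposed code (Kautz and Singleton, 1964), and we recall the standard construction.

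There are at most $N^4$ pairs $(J,l)$ with $l\notin J$. A new element of $Y$, placed in each $Z_i$ independently with probability $1/2$, lies in $Z_J\setminus Z_l$ with probability at least $1/16$. The method of conditional expectations finds, in polynomial time, an element that does so for at least $1/16$ of the pairs not yet handled. After $O(\log N)$ rounds, (7) holds.

**Step 2: The choice rule.** Let $O=Y\cup\{e^+,e^-,d\}$. The universe consists of $O$, three *special* alternatives $a,b,c$, and a *tag* $t_x$ for every $x\in O\cup\{a,b,c\}$. Put $\gamma_x=1$ for $x\in O$ and $\gamma_x=1/3$ for special $x$.

Consider $N$ equally likely types, where type $i$ ranks
$$
Y\setminus Z_i\ \succ\ e^+\ \succ\ \{a,b,c\}\ \succ\ e^-\ \succ\ Z_i\ \succ\ d\ \succ\ \text{tags}.
$$
Use fixed orderings within the subsets of $Y$ and among the tags. The order of $a,b,c$ is left open for now. Attention is independent of type and is defined as follows.

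- In a menu containing tags, the worst tag is always considered. If $t_x$ is the only tag and $x$ is available, $x$ is also considered with probability $\gamma_x$. Nothing else is considered.
- In a menu $S$ without tags, all of $S\cap O$ is considered. Each of the $k$ special alternatives in $S$ is considered with probability $1/3$ if $d\in S$, and with probability $1/k$ otherwise. The special alternatives are considered on disjoint events, except in the menus of the following table.

| Menu | Attention to special alternatives | Prescribed shares, multiplied by $3N$ |
|---|---|---|
| $\{a,b,c,d\}\cup Z_i$, each $i$ | $b$ and $c$ on disjoint events; $a$ with one of them | $a:0,\ b:1,\ c:1$ |
| $\{a,b,d\}\cup Z_J$, each clause $J$ | $a$ and $b$ together | $a:1,\ b:2$ |
| $\{a,c,d\}\cup Z_J$, each clause $J$ | $a$ and $c$ together | $a:2,\ c:1$ |

These menus are distinct by (7), and all consideration sets are nonempty. Attention overload holds: the worst tag of a menu remains worst in any submenu containing it, each untagged alternative $x$ receives attention at least $\gamma_x$ in menus without tags, and attention is monotone across those menus.

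Define $\pi$ by this population, using the table for the special alternatives in the listed menus. This does not require knowing the order of $a,b,c$. These three alternatives are adjacent for every type, so the shares of all other alternatives depend only on the probability that some special alternative is considered. Outside the table, at most one special alternative is considered at a time. Within the table, (7) shows that only type $i$, or only the types in $J$, ever choose a special alternative, so the prescribed shares have the correct total. Thus $\pi$ is a choice rule on all menus, computable in polynomial time.

**Step 3: A solution gives a representation.** Given a solution $I$, let type $i$ rank $c\succ a\succ b$ if $i\in I$, and $b\succ a\succ c$ otherwise. In the menu $\{a,b,c,d\}\cup Z_i$, let $a$ be considered exactly when the special alternative that type $i$ ranks first is considered. This reproduces the first row of the table. Each clause contains exactly one member of $I$, which gives the other two rows.

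**Step 4: A representation gives a solution.** Take any independent representation of $\pi$. Independence implies
$$
\pi(x|S)\ge\phi(x|S)\,f_\tau(x|S).\tag{8}
$$
If $S$ has no tags and $x\in S$, then $\phi(x|S)\ge\pi(x|S\cup\{t_x\})=\gamma_x$. So all of $S\cap O$ is considered, and $f_\tau=\pi$ on subsets of $O$.

Let $E_i^\pm$ be the event that $e^\pm$ is preferred to all of $Z_i$. The data on subsets of $O$, together with (7), show that $\tau(E_i^\pm)=1/N$, that $\tau(E_i^-\cap E_j^-)=0$ for $i\ne j$, and that $e^-\succ d$ almost surely.

For each special $s$, we have $\pi(s|\{e^+,s\})=\pi(e^-|\{s,e^-\})=0$. By (8),
$$
e^+\succ s\succ e^-\succ d\qquad\text{almost surely.}
$$
Applying (8) to $\{s,d\}$ gives $\phi(s|\{s,d\})\le1/3$. Hence $\phi(s|S)=1/3$ in every menu without tags that contains $s$ and $d$.

In the menu $\{a,b,c,d\}\cup Z_i$, one of $b,c$ can be chosen only if one of them is considered and $E_i^+$ occurs. By independence,
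$$
\frac{2}{3N}\le\frac1N\,\mathbb P(b\in C\text{ or }c\in C).
$$
Each of $b,c$ has attention $1/3$, so they are never considered together.

In this menu $a$ is sometimes considered and never chosen. Some consideration set $C\ni a$ of positive probability therefore has $f_\tau(a|C)=0$, and $C\subseteq\{a,s_i,d\}\cup Z_i$ for some $s_i\in\{b,c\}$. On $E_i^-$, the alternative $a$ is preferred to $d$ and to all of $Z_i$. It follows that $s_i\succ a$ almost surely on $E_i^-$.

Finally, fix a clause $J$ and $s\in\{b,c\}$, and let $S=\{a,s,d\}\cup Z_J$. If $i\in J$ and $s_i=s$, then $s$ is best in $S$ almost surely on $E_i^-$. By (8),
$$
\pi(s|S)\ge\frac{|\{i\in J:s_i=s\}|}{3N}.
$$
The table now shows that at most two members of $J$ have $s_i=b$, and at most one has $s_i=c$. Since $|J|=3$, the set $I=\{i:s_i=c\}$ meets every clause exactly once. ∎
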